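\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper, total={5.6in, 8in}]{geometry}
\usepackage[small]{titlesec}
\titlelabel{\thetitle.\enspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\normgamma[1]{\lVert#1\rVert_{\gamma_2}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\T{{\rm T}}
\DeclareMathOperator{\ex}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf A short proof of block structure in boolean matrices\\
of bounded factorization norm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Goh and Hatami proved that in a boolean matrix of $\gamma_2$ norm at most
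$\lambda$, a $1/2^{2^{O(\lambda)}}$ fraction of the $1$-entries can be covered
by all-$1$ submatrices, no two of which share a row or a column. We give a
short, self-contained proof, which improves the fraction to
$e^{-48\lambda^2}$. The monochromatic rectangle theorem of Balla,
Hambardzumyan, and Tomon, an ingredient of the original proof, becomes a
corollary.
\end{abstract}

\section{Introduction}

The \emph{$\gamma_2$ factorization norm} $\normgamma A$ of a real $m\times n$
matrix $A$ is the least value of $\max_i\norm{u_i}\cdot\max_j\norm{v_j}$ over
all vectors $u_1,\ldots,u_m,v_1,\ldots,v_n$ in a finite-dimensional Euclidean
space such that
\begin{equation}\label{eqfactorization}
A(i,j)=\ip{u_i}{v_j}\qquad\text{for all }(i,j)\in[m]\times[n].
\end{equation}
If $\normgamma A\le\lambda$, then by scaling the two families in opposite
directions we can arrange that every one of these vectors has squared length
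at most $\lambda$.

Call a boolean matrix $B$ \emph{blocky} if its support is a union of
rectangles $S_k\times T_k$, where the row sets $S_k$ are pairwise disjoint and
so are the column sets $T_k$. We say that $A$ \emph{contains} $B$ if $B\le A$
entrywise. L.~Livshits~\cite{liv} showed that a boolean matrix has $\gamma_2$
norm at most $1$ exactly when it is blocky. The following two theorems
describe what survives of this structure when $1$ is replaced by a larger
constant. The first is due to I.~Balla, L.~Hambardzumyan, and I.~Tomon, and
the second to M.~K.~Goh and H.~Hatami.

\begin{theorem}[\cite{bht}, Theorem 1.1]\label{thmbht}
Every $m\times n$ boolean matrix $A$ with $\normgamma A\le\lambda$ is constant
on some rectangle $S\times T$ with $|S|\cdot|T|\ge 2^{-O(\lambda^3)}mn$.
\end{theorem}

\begin{theorem}[\cite{gh}, Theorem 1.5]\label{thmgh}
If a boolean matrix $A$ has $\normgamma A\le\lambda$ and $F$ entries equal to
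$1$, then it contains a blocky matrix with at least $F/2^{2^{O(\lambda)}}$
entries equal to $1$.
\end{theorem}

The proof of Theorem~\ref{thmgh} in~\cite{gh} is an induction on three
parameters, with three cases in the inductive step. It uses
Theorem~\ref{thmbht} as a black box, together with a Fourier-analytic bound on
the threshold dimension of $A$.

More recently, C.~Beke, Goh, Hatami, S.~Jaffe, and D.~Naylor~\cite{bghjn}
proved the conjecture from~\cite{hhh} that $A$ is a signed sum of $L$ blocky
matrices, with $L$ bounded in terms of $\lambda$. Their argument passes through
almost integer-valued matrices and, following an improvement by
G.~Carenini~\cite{car}, gives $L\le 2^{O(\lambda^4)}$. This offers a second
route to a statement like Theorem~\ref{thmgh}. However, the direct deduction,
by pigeonholing on the values of the $L$ summands, loses a factor exponential
in $L$, and so does not recover the bound stated there.

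Our purpose is to prove Theorem~\ref{thmgh} from first principles, with a
single-exponential bound.

\begin{theorem}[Main theorem]\label{thmmain}
If a boolean matrix $A$ has $\normgamma A\le\lambda$ and $F$ entries equal to
$1$, then it contains a blocky matrix with at least $e^{-48\lambda^2}F$
entries equal to $1$.
\end{theorem}

This implies Theorem~\ref{thmgh}: if $A\ne0$, then $\lambda\ge1$, so
$e^{48\lambda^2}\le 2^{70\lambda^2}\le 2^{2^{7\lambda}}$.

The proof repeats a single operation. We sort the columns into three classes
according to the difference of two rows, send each row to the class in which
it has the most weight, and project all the vectors onto a hyperplane. Some
$1$-entries are lost, but the weight of an entry grows when its vectors get
shorter, and for a suitable pair of rows (or of columns) the gain covers the
loss.

The idea of paying for lost $1$-entries with the length removed by an
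orthogonal projection is taken from~\cite[Lemma~2.7]{gh}, and the trace
inequality that we use is in essence~\cite[Proposition~2.3]{gh}. Such
projections, and an uncentred form of the row-or-column alternative in
Lemma~\ref{lemdirection}, go back to~\cite{bht}. Splitting so as to make
progress in every part at once is in the spirit of the work of A.~Shpilka,
A.~Tal, and B.~L.~Volk~\cite{stv} on boolean functions of small spectral norm.
What we add is to work modulo row and column constants, which makes the
projection valid in all three classes, and to weight the entries
exponentially, which lets the induction close with no loss.

None of the results above is used in the proof. In fact
Theorem~\ref{thmbht} follows, with $\lambda^2$ in place of $\lambda^3$, on
applying the next corollary either to $A$ or to its complement, whose
$\gamma_2$ norm is at most $\lambda+1$.

\begin{corollary}
Let $A$ be an $m\times n$ boolean matrix with $\normgamma A\le\lambda$ and
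$\delta mn>0$ entries equal to $1$. Then $A$ is identically $1$ on a rectangle
with at least $\delta^2e^{-96\lambda^2}mn$ entries.
\end{corollary}

\begin{proof}
Let $S_k\times T_k$ be the blocks supplied by Theorem~\ref{thmmain}, and let
$M$ be the number of entries in the largest one. By the Cauchy--Schwarz
inequality,
\[
e^{-48\lambda^2}\delta mn\le\sum_k|S_k|\,|T_k|
\le\sqrt M\sum_k\sqrt{|S_k|\,|T_k|}\le\sqrt{Mmn}.\qedhere
\]
\end{proof}

Section~\ref{secpotential} defines the weights, and Section~\ref{secsplitting}
carries out the splitting operation. The induction that proves
Theorem~\ref{thmmain} is in Section~\ref{secproof}.

\section{The exponential potential}\label{secpotential}

Fix $\lambda>0$. An \emph{affine factorization} of a boolean matrix $A$ in a
finite-dimensional Euclidean space $H$ consists of vectors $u_i,v_j\in H$ of
squared length at most $\lambda$, and real numbers $a_i,b_j$, such that
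\begin{equation}\label{eqaffine}
A(i,j)=\ip{u_i}{v_j}+a_i+b_j
\end{equation}
for every row $i$ and column $j$. No bound is imposed on the $a_i$ and $b_j$.
The \emph{weight} of the entry $(i,j)$ and the \emph{potential} of the
factorization are, respectively,
\begin{equation}\label{eqweight}
\mu(i,j)=A(i,j)\,e^{-24\lambda(\norm{u_i}^2+\norm{v_j}^2)}
\qquad\text{and}\qquad
\Phi=\sum_{i,j}\mu(i,j).
\end{equation}
Thus $0$-entries have weight $0$, and each $1$-entry has weight between
$e^{-48\lambda^2}$ and $1$. The following observation tells us where the
induction will stop.

\begin{lemma}\label{lemconstant}
Let $A$ be a boolean matrix with no zero row or column. If $A$ has an affine
factorization in which all the $u_i$ are equal, or all the $v_j$ are equal,
then every entry of $A$ is $1$.
\end{lemma}

\begin{proof}
In either case, \eqref{eqaffine} shows that the difference of any two rows of
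$A$ is a constant vector. The constant cannot be $\pm1$, as then one of the two
rows would be zero. So all rows are equal, and since no column is zero, all
entries are $1$.
\end{proof}

\section{The splitting step}\label{secsplitting}

We first choose the direction along which to project.

\begin{lemma}[Choosing a direction]\label{lemdirection}
Let $u$ and $v$ be random vectors in $H$, each taking finitely many values and
neither almost surely constant. After possibly exchanging $u$ and $v$, there
are two distinct values of $u$ whose difference $w$ satisfies
\begin{equation}
\Var\ip wv\le\Var\ip wu.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the covariance matrices of $u$ and $v$ in an orthonormal
basis, so that $\Var\ip wu=w^\T Pw$ and $\Var\ip wv=w^\T Qw$ for each
$w\in H$. By symmetry we may assume that $\tr(Q^2)\le\tr(P^2)$, and then
$\tr(PQ)\le\tr(P^2)$ by the Cauchy--Schwarz inequality. Let $x$ be the
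difference of two independent copies of $u$. Since $\ex xx^\T=2P$, we have
\begin{equation}
\ex\bigl(x^\T Px-x^\T Qx\bigr)=2\tr(P^2)-2\tr(PQ)\ge0.
\end{equation}
The event $x=0$ contributes nothing to this expectation and has probability
less than $1$. Hence some nonzero value $w$ of $x$ satisfies
$w^\T Qw\le w^\T Pw$.
\end{proof}

We can now remove a dimension without losing any potential. Below,
$A_{S\times T}$ is the submatrix of $A$ on rows $S$ and columns $T$. Parts of a
partition may be empty, and a matrix with no entries has potential $0$.

\begin{lemma}[Splitting]\label{lemsplit}
Let $A$ be a boolean matrix that has a $0$-entry but no zero row or column,
and suppose that $A$ has an affine factorization in $H$ of potential $\Phi$.
Then there are partitions $S_{-1},S_0,S_1$ of the rows and $T_{-1},T_0,T_1$ of
the columns such that the three matrices $A_{S_t\times T_t}$ have affine
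factorizations in a space of dimension $\dim H-1$, with potentials summing to
at least $\Phi$.
\end{lemma}

\begin{proof}
Let $(I,J)$ be a random entry, equal to $(i,j)$ with probability
$\mu(i,j)/\Phi$. Every row and column occurs with positive probability, so by
Lemma~\ref{lemconstant} neither $u_I$ nor $v_J$ is almost surely constant.
After transposing $A$ if necessary, Lemma~\ref{lemdirection} gives rows $r$ and
$s$ such that $w=u_r-u_s$ is nonzero and
\begin{equation}\label{eqdirection}
\Var\ip w{v_J}\le\Var\ip w{u_I}\le\ex\ip w{u_I}^2.
\end{equation}
For $t\in\{-1,0,1\}$, let $T_t$ be the set of columns $j$ with
$A(r,j)-A(s,j)=t$. By~\eqref{eqaffine},
\begin{equation}\label{eqlevel}
\ip w{v_j}=t-a_r+a_s\qquad\text{for all }j\in T_t.
\end{equation}
For each row $i$, let
\begin{equation}
k_i=\max_t\Pr(I=i,\ J\in T_t),
\end{equation}
and put $i$ in $S_t$ for one $t$ attaining this maximum. Note that
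$k_i\ge\Pr(I=i)/3$.

We first bound the weight lost by keeping only the rectangles $S_t\times T_t$.
Let $J'$ be an independent copy of $J$. If $J$ and $J'$ lie in different parts,
then $\ip w{v_J-v_{J'}}^2\ge1$ by~\eqref{eqlevel}, so this happens with
probability at most $\ex\ip w{v_J-v_{J'}}^2=2\Var\ip w{v_J}$. Therefore
\begin{equation}\label{eqloss}
\sum_ik_i\ge\max_t\Pr(J\in T_t)\ge\sum_t\Pr(J\in T_t)^2
\ge1-2\Var\ip w{v_J}.
\end{equation}

Next, let $u_i'$ and $v_j'$ be the orthogonal projections of $u_i$ and $v_j$
onto $w^\perp$. For $(i,j)\in S_t\times T_t$, equations~\eqref{eqaffine}
and~\eqref{eqlevel} give
\begin{equation}
A(i,j)=\ip{u_i'}{v_j'}
+\biggl(a_i+\frac{(t-a_r+a_s)\ip w{u_i}}{\norm w^2}\biggr)+b_j.
\end{equation}
The bracketed term does not depend on $j\in T_t$, and projection does not
increase lengths, so this is an affine factorization of $A_{S_t\times T_t}$ in
$w^\perp$. Call its potential $\Phi_t$. Since $\norm w^2\le4\lambda$, we have
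\begin{equation}
\norm{u_i}^2-\norm{u_i'}^2=\frac{\ip w{u_i}^2}{\norm w^2}
\ge\frac{\ip w{u_i}^2}{4\lambda}.
\end{equation}
The entries kept in row $i$ had total weight $k_i\Phi$, and
by~\eqref{eqweight} the projection multiplies each of their weights by at
least $e^{6\ip w{u_i}^2}\ge1+6\ip w{u_i}^2$. Using~\eqref{eqloss}, the bound
$k_i\ge\Pr(I=i)/3$, and finally~\eqref{eqdirection}, we conclude that
\[
\frac{\Phi_{-1}+\Phi_0+\Phi_1}{\Phi}
\ge\sum_ik_i\bigl(1+6\ip w{u_i}^2\bigr)
\ge1-2\Var\ip w{v_J}+2\ex\ip w{u_I}^2\ge1.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We claim that a boolean matrix $A$ with an affine factorization of potential
$\Phi$ in a space $H$ contains a blocky matrix with at least $\Phi$ entries
equal to $1$. The theorem follows from this claim, since the rescaled
factorization~\eqref{eqfactorization}, with $a_i=b_j=0$, has
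$\Phi\ge e^{-48\lambda^2}F$.

We prove the claim by induction on $\dim H$. Delete all zero rows and columns,
which does not change $\Phi$. If what remains is empty or has all entries
equal to $1$, then $A$ itself is blocky, and we are done because every weight
is at most $1$. By Lemma~\ref{lemconstant}, this covers the case $\dim H=0$.
Otherwise, apply Lemma~\ref{lemsplit}. By induction, the three matrices
$A_{S_t\times T_t}$ contain blocky matrices with at least $\Phi$ entries equal
to $1$ in total. These lie on disjoint sets of rows and disjoint sets of
columns, so together they form a blocky matrix contained in $A$.
\end{proof}

\end{document}
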